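\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\kx}{\mathcal X}
\newcommand{\kc}{\mathcal C}
\newcommand{\kz}{\mathcal Z}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

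\title[Deformations in the large of nilmanifolds]{A short proof of
Rollenske's theorem on deformations in the large of nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the Lie algebra of a nilmanifold admits a stable torus bundle series, then
left-invariant complex structures remain left-invariant under deformation in
the large. Rollenske's theorem asserts this under an additional hypothesis on
the deformations and moduli of the fibres. We give a direct proof which does
not need that hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Which classes of compact complex manifolds cannot be left by moving in a
connected family? For nearby fibres one can appeal to Kuranishi theory. The
harder part of the question is to recognise a fibre which is only known to be
a limit of members of the class.

Catanese proved that complex tori form such a class \cite{Cat02,Cat04}.
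Rollenske \cite{Rol09} took up the question for nilmanifolds
$M=\Gamma\backslash G$ with left-invariant complex structure. He introduced
stable torus bundle series (Definition \ref{stbs}), which are filtrations of
the Lie algebra $\fg$ of $G$ presenting $M$ as a tower of torus fibrations,
holomorphic for all left-invariant complex structures at once. His main
theorem \cite[Theorem 2.12]{Rol09} says that all deformations in the large are
left-invariant, provided that
\begin{enumerate}
\item $\fg$ has a stable torus bundle series, and
\item the nilmanifolds belonging to its largest proper term form a \emph{good
fibre class}: they are closed under one-parameter limits, and they have a
Hausdorff coarse moduli space, or universal Kuranishi families, or locally
constant $h^1(\Theta)$.
\end{enumerate}
We prove this theorem using (i) alone.

\begin{maintheo}
Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $G$ whose
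Lie algebra admits a stable torus bundle series, and let $J$ be a
left-invariant complex structure. Then every deformation in the large of
$(\Gamma\backslash G,J)$ is biholomorphic to $(\Gamma\backslash G,J')$ for
some left-invariant complex structure $J'$.
\end{maintheo}

The only earlier proof we know is the one in \cite{Rol09}, to which the recent
paper \cite{Weh26} also refers. It maps a limit $X_0$ onto a quotient of its
Albanese variety and then studies this map in families: it has to be a
submersion, its fibres have to be nilmanifolds, and it has to be locally
trivial. The last point takes a separate argument for each alternative in (ii).

We put no fibration on $X_0$. The approximating complex structures are given
by subalgebras $\fb_\nu\subset\fg_\IC$, which we may assume to converge to
some $\fb$ in the Grassmannian. Put $B=\exp\fb$. There are three steps.
\begin{itemize}
\item Montel's theorem gives a $\Gamma$-equivariant holomorphic map from the
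universal cover of $X_0$ to $G_\IC/B$.
\item Because this map exists, the maximum principle forces $G\to G_\IC/B$ to
be bijective. So $\fb$ is again a complex structure.
\item The resulting map $X_0\to\Gamma\backslash G$ has constant Jacobian and
is therefore an isomorphism.
\end{itemize}
Albanese quotients, direct image sheaves, moduli of the fibres and the
reduction to one-parameter families all disappear. Catanese's theorem is not
used; it is the case where $G$ is abelian.

Several of the ideas have a history. The map $G\to G_\IC/B$ attached to a
complex structure is due to Snow \cite{Sno86}, and was recently used to
identify $(G,J)$ with $\IC^n$ \cite{HRSTW}. Mapping the limit to a model and
proving that the map is an isomorphism is Catanese's strategy for tori. Our
map is an analogue of the higher Albanese maps of \cite{HZ87}, and our second
step replaces Kodaira's lemma on closed holomorphic $1$-forms
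\cite[Lemma 2.2]{Cat04}. Montel's theorem and a non-vanishing argument for the
limit are applied to parallelisable manifolds in \cite{AT15}, which builds on
work of Andreotti and Stoll \cite{AS60}. The invariance of small deformations
goes back to \cite{CF01,CFGU00,Rol09b} and has now been obtained for all
nilmanifolds \cite{HST26}. We include a short proof of the case we need, so
that no result of these papers or of \cite{Rol09} is assumed.

Section \ref{prelim} fixes the notation and treats small deformations, and
Section \ref{large} contains the argument sketched above. In Section
\ref{appl}, which is not needed for the theorem, we recover the applications
of \cite[Section 4.1]{Rol09}. The series enters only the second of the three
steps, and we do not know whether that step can be carried out without it.

\section{Nilmanifolds and their small deformations}\label{prelim}

\subsection{Complex structures and lattices}

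Throughout, $G$ is a simply connected nilpotent Lie group of dimension $2n>0$
with Lie algebra $\fg$, $\Gamma\subset G$ is a lattice, and
$M=\Gamma\backslash G$. The simply connected group $G_\IC$ with Lie algebra
$\fg_\IC$ is a unipotent algebraic group, and $\exp\colon\fg_\IC\to G_\IC$ is
an isomorphism of varieties.

A \emph{complex structure} $J$ on $\fg$ is an endomorphism with $J^2=-1$ whose
$(-i)$-eigenspace $\fg^{0,1}\subset\fg_\IC$ is a subalgebra. This is the same
as a left-invariant complex structure on $G$, and it defines a compact complex
manifold $M_J$. A complex manifold is \emph{of type $(\fg,\Gamma)$} if it is
biholomorphic to some $M_J$. We assume that $\fg$ has at least one complex
structure.

The canonical bundle of $M_J$ is trivial \cite{BDV09}. Indeed, if $\Omega$ is
a left-invariant $(n,0)$-form, then $d\Omega$ has type $(n,1)$, and for
$\xi\in\fg^{0,1}$ nilpotency gives
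\[
\iota_\xi d\Omega=-\tr\bigl(\ad\xi\mid\fg_\IC/\fg^{0,1}\bigr)\,\Omega=0 .
\]

A \emph{rational structure} is a $\IQ$-subalgebra $\fg_\IQ$ with
$\fg_\IQ\otimes\IR=\fg$, and a subspace is \emph{rational} if it is spanned by
elements of $\fg_\IQ$. We use the following parts of Malcev's theory
\cite[Chapter 5]{CG90}, \cite[Chapter II]{Rag72}. The $\IQ$-span of
$\log\Gamma$ is a rational structure; its rational subspaces are called
\emph{$\Gamma$-rational}. If $N$ is the subgroup corresponding to a
$\Gamma$-rational ideal, then $\Gamma\cap N$ and $\Gamma N/N$ are lattices in
$N$ and $G/N$. Every automorphism of $\Gamma$ extends to an automorphism
of $G$.

\subsection{Torus bundle series}

\begin{defin}[{\cite[Definition 1.8]{Rol09}}]\label{stbs}
Given a complex structure $J$ and a rational structure, a \emph{torus bundle
series} is a chain
\[0=\fs^0\subset\fs^1\subset\dots\subset\fs^r=\fg\]
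of rational $J$-invariant subalgebras, each an ideal in the next with abelian
quotient. It is \emph{principal} if $[\fg,\fs^{i+1}]\subset\fs^i$ for all $i$.
It is \emph{stable} if it is a torus bundle series for all complex structures
and all rational structures.
\end{defin}

\begin{lem}\label{ideals}
The terms of a stable torus bundle series are ideals in $\fg$.
\end{lem}

\begin{proof}
Fix a rational structure $\fg_\IQ$. For $g\in G$ the subspace $\fs^i$ is
rational for $\Ad(g^{-1})\fg_\IQ$, so $\Ad(g)\fs^i$ is rational for $\fg_\IQ$.
Thus the continuous map $g\mapsto\Ad(g)\fs^i$ from $G$ to a Grassmannian has
countable image. As $G$ is connected, it is constant.
\end{proof}

We write $N_i=\exp\fs^i$ and $\dim\fs^i=2n_i$.

\subsection{Small deformations}

A \emph{family} is a proper flat holomorphic map $\kx\to T$ whose fibres $X_t$
are connected manifolds. Only the fibres matter to us, so we take $T$ to be
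reduced. Locally on $\kx$ a family is a projection $U\times T'\to T'$ with
$U\subset\IC^n$ open, and locally on $T$ it is topologically trivial.

\begin{prop}\label{open}
Suppose that $J$ has a torus bundle series consisting of $\Gamma$-rational
ideals of $\fg$. In a family with $X_0\cong M_J$, all fibres sufficiently near
$X_0$ are of type $(\fg,\Gamma)$.
\end{prop}

\begin{proof}
Put $\fb=\fg^{0,1}$. In a left-invariant frame, the Dolbeault complex of the
tangent bundle of $M_J$ is the Chevalley--Eilenberg complex of $\fb$ with
coefficients in $C^\infty(M)\otimes\fg_\IC/\fb$.

Let $M_i=\Gamma\backslash G/N_i$. The fibres of $M_i\to M_{i+1}$ are tori, and
right translations map fibres affinely to fibres. Hence the functions with
mean zero on each fibre form a $\fg_\IC$-submodule $C_i\subset C^\infty(M_i)$,
and
\[C^\infty(M)=\IC\oplus C_0\oplus\dots\oplus C_{r-1}.\]
We claim that $H^*(\fb,C_i\otimes\fg_\IC/\fb)=0$.

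Put $\fb_i=\fb\cap\fs^i_\IC$. Choose a basis $(\xi_j)$ of the abelian algebra
$\fa=\fb_{i+1}/\fb_i=(\fs^{i+1}/\fs^i)^{0,1}$, and let
$\Delta=\sum\xi_j\bar\xi_j$ act on $C_i$. A local section $y\mapsto g(y)$ of
$G\to M_{i+1}$ identifies the fibres with a fixed torus, by
$a\mapsto\Gamma a\,g(y)N_i$ for $a\in N_{i+1}$. Then $\xi_j$ becomes the
constant vector field $\Ad(g(y))\xi_j$. So $\Delta$ multiplies the $k$-th
Fourier coefficient by $-Q_y(k)$, where $Q_y$ is a positive definite quadratic
form depending smoothly on $y$. Each $y$-derivative of $1/Q_y(k)$ is locally
bounded, uniformly in $k\ne0$, so $\Delta$ is invertible on $C_i$. On the
cochain complex of $\fa$ with coefficients in $C_i$ we have $\Delta=dh+hd$
with $h=\sum\bar\xi_j\iota_{\xi_j}$. Therefore $H^*(\fa,C_i)=0$.

Vanishing of cohomology persists when the coefficients are tensored with a
finite-dimensional nilpotent module, because such a module is an iterated
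extension of trivial ones. The Hochschild--Serre spectral sequences \cite{HS53}
\begin{align*}
H^p\bigl(\fa,H^q(\fb_i,\IC)\otimes C_i\bigr)&\Rightarrow H^{p+q}(\fb_{i+1},C_i),\\
H^p\bigl(\fb/\fb_{i+1},H^q(\fb_{i+1},C_i)\bigr)&\Rightarrow H^{p+q}(\fb,C_i)
\end{align*}
thus give $H^*(\fb,C_i)=0$. Tensoring with $\fg_\IC/\fb$ proves the claim.

We conclude as in \cite{Rol09b}. For a left-invariant Hermitian metric, the
Dolbeault complex is the orthogonal sum of the left-invariant subcomplex and
an acyclic subcomplex. So harmonic forms are left-invariant, and $\delbar^*$
and the Green operator $\mathcal G$ preserve left-invariance. By Kuranishi's
theorem \cite{Kur65}, each nearby fibre is isomorphic to the deformation of
$J$ given by a convergent series $\sum\varphi_k$ of vector-valued
$(0,1)$-forms, with $\varphi_1$ harmonic and
\[
\varphi_k=\tfrac12\,\delbar^*\mathcal G\sum_{0<j<k}[\varphi_j,\varphi_{k-j}]
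\qquad(k\geq2).
\]
All its terms are left-invariant.
\end{proof}

\section{Equivariant maps and deformations in the large}\label{large}

\subsection{Statement of the results}

Two compact complex manifolds are \emph{deformations in the large} of each
other if they can be joined by a finite chain of families over connected
bases. What remains to be proved is a statement about limits.

\begin{theo}\label{closed}
Suppose that $\fg$ admits a stable torus bundle series. Let $\kx\to T$ be a
family and let $t_\nu\to0$ be a convergent sequence in $T$. If all
$X_\nu:=X_{t_\nu}$, $\nu\ge1$, are of type $(\fg,\Gamma)$, then so is $X_0$.
\end{theo}

Before proving it we deduce the main result.

\begin{theo}\label{main}
If $\fg$ admits a stable torus bundle series, then every deformation in the
large of a manifold of type $(\fg,\Gamma)$ is of type $(\fg,\Gamma)$.
\end{theo}

\begin{proof}
In any family, the set of $t$ for which $X_t$ is of type $(\fg,\Gamma)$ is
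open by Lemma \ref{ideals} and Proposition \ref{open}, and closed by Theorem
\ref{closed}. If the base is connected, this set is empty or the whole base.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}

We pass to subsequences without changing notation. Shrink $T$ so that it is
contractible and the family is topologically trivial, and fix a homeomorphism
$X_0\cong M$. The universal cover $\tilde\kx$ then has deck group $\Gamma$ and
restricts to the universal covers $\tilde X_t$ of the fibres. Moreover
$\tilde X_0$ is equivariantly homeomorphic to $G$. Here and below,
\emph{equivariant} refers to $\Gamma$ unless another group is named. Choose
points $x_\nu\in\tilde X_\nu$ converging to a point $x_0\in\tilde X_0$.

There are complex structures $J_\nu$ on $\fg$ and equivariant biholomorphisms
\[f_\nu\colon\tilde X_\nu\to(G,J_\nu),\qquad f_\nu(x_\nu)=1 .\]
Indeed, an isomorphism $X_\nu\cong M_J$ lifts to a map $f$ with
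$f(\gamma x)=\alpha(\gamma)f(x)$ for some automorphism $\alpha$ of $\Gamma$.
Extend $\alpha$ to $G$ and put $f_\nu(x)=\alpha^{-1}(f(x)f(x_\nu)^{-1})$. This
works because automorphisms and right translations carry left-invariant
complex structures to left-invariant ones.

Let $\fb_\nu$ be the $(0,1)$-subalgebra of $J_\nu$. By compactness of the
Grassmannian we may assume that $\fb_\nu$ converges to an $n$-dimensional
subalgebra $\fb\subset\fg_\IC$. Put $B_\nu=\exp\fb_\nu$ and $B=\exp\fb$. We do
not yet know that $\fb\cap\bar\fb=0$. However, $\fs^i$ is $J_\nu$-invariant,
so $\dim(\fb_\nu+\fs^i_\IC)=n+n_i$, and in the limit
\begin{equation}\label{dim}
\dim(\fb+\fs^i_\IC)\le n+n_i .
\end{equation}

\subsubsection*{Step 1: a holomorphic map to $G_\IC/B$}

\begin{lem}\label{montel}
Let $\mathcal E$ be a holomorphic vector bundle on $\kx$ and let
$\sigma_\nu\neq0$ be holomorphic sections of $\mathcal E|_{X_\nu}$. There are
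constants $c_\nu>0$ such that a subsequence of $c_\nu\sigma_\nu$ converges,
locally uniformly in product charts, to a holomorphic section $\sigma\ne0$ of
$\mathcal E|_{X_0}$.
\end{lem}

\begin{proof}
Choose a continuous Hermitian metric on $\mathcal E$ and normalise so that
$\max|c_\nu\sigma_\nu|=1$. Apply Montel's theorem in finitely many product
charts covering $X_0$. By properness the points where the maxima are attained
accumulate at a point of $X_0$, and there $|\sigma|=1$.
\end{proof}

By a \emph{representation} we mean a finite-dimensional algebraic
representation of $G_\IC$. As $G_\IC$ is unipotent, it acts by unitriangular
matrices in a suitable basis, and by the Kostant--Rosenlicht theorem its
orbits are Zariski closed \cite[4.8, 4.10]{Bor91}.

\begin{lem}\label{vanish}
If an equivariant holomorphic map $F$ from $\tilde X_0$ to a representation
vanishes at $x_0$, then $F=0$.
\end{lem}

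\begin{proof}
Otherwise the span of the image is a non-zero $\Gamma$-stable subspace, which
by unitriangularity has a $\Gamma$-invariant linear form $\ell\ne0$. The
function $\ell\circ F$ descends to the compact manifold $X_0$ and vanishes at
a point. Hence it is zero, which contradicts $\ell\neq0$.
\end{proof}

The next lemma is Chevalley's construction of a line with given stabiliser
\cite[5.1]{Bor91}, carried out along a sequence.

\begin{lem}\label{chevalley}
After passing to a subsequence, there are a representation $V$ and non-zero
vectors $v_\nu\to v\neq 0$ in $V$ such that $B_\nu$ fixes $v_\nu$ and the
stabiliser of $v$ is $B$.
\end{lem}

\begin{proof}
Identify $G_\IC$ with $\fg_\IC$ by $\exp$. The left translates of linear forms
are polynomials of bounded degree, so they span a representation $R$. The
subspace $W_\nu\subset R$ of functions vanishing on $B_\nu$ is
$B_\nu$-stable. We may assume that all $W_\nu$ have the same dimension $k$ and
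converge to a subspace $W$.

Passing to the limit, we see that $W$ is $B$-stable, that its elements vanish
on $B$, and that it contains all linear forms vanishing on $\fb$. So the
common zero set of $W$ is $B$. That of $gW$ is $gB$, hence $gW=W$ if and only
if $g\in B$. Now take $V=\Lambda^kR$ and generators $v_\nu\to v$ of the lines
$\Lambda^kW_\nu$ and $\Lambda^kW$. A unipotent transformation which preserves
a line fixes it pointwise.
\end{proof}

\begin{prop}\label{map}
There is an equivariant holomorphic map $F\colon\tilde X_0\to G_\IC/B$.
\end{prop}

\begin{proof}
Since $\fb_\nu$ annihilates $v_\nu$, the map $g\mapsto gv_\nu$ is holomorphic
on $(G,J_\nu)$. Thus $F_\nu(x)=f_\nu(x)v_\nu$ is an equivariant holomorphic
map $\tilde X_\nu\to V$, that is, a holomorphic section over $X_\nu$ of the
flat bundle $\Gamma\backslash(\tilde\kx\times V)$. By Lemma \ref{montel} we
may assume that $c_\nu F_\nu$ converges to an equivariant holomorphic map
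$F\colon\tilde X_0\to V$ with $F\ne0$. The vector $F(x_0)=\lim c_\nu v_\nu$ is
a multiple of $v$, and it is non-zero by Lemma \ref{vanish}. After rescaling,
$F(x_0)=v$.

For any $d$, the polynomials on $V$ of degree at most $d$ which vanish on the
orbit $G_\IC v$ form a representation $I_d$. Evaluation at $F(x)$ defines an
equivariant holomorphic map $\tilde X_0\to I_d^*$. It vanishes at $x_0$, hence
everywhere by Lemma \ref{vanish}. As the orbit is Zariski closed, $F$ takes
values in the complex submanifold $G_\IC v\cong G_\IC/B$.
\end{proof}

\subsubsection*{Step 2: the limit $\fb$ is a complex structure}

The topology of $X_0$ is used through the following remark.

\begin{lem}\label{onto}
If $K\subset G$ is a closed connected subgroup, then every equivariant
continuous map $\psi\colon\tilde X_0\to G/K$ is surjective.
\end{lem}

\begin{proof}
Identify $\tilde X_0$ with $G$ topologically. The bundle $G\to G/K$ has
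contractible fibre and hence a continuous section. So the map $M\to G/K$,
$\Gamma x\mapsto x^{-1}\psi(x)$, lifts to a map $u\colon M\to G$. As $G$ is
contractible, the self-map $\Gamma x\mapsto\Gamma x\,u(\Gamma x)$ of the
closed manifold $M$ is homotopic to the identity, and hence surjective. By
equivariance $x\mapsto x\,u(\Gamma x)$ maps $G$ onto $G$. Finally,
$\psi(x)=x\,u(\Gamma x)K$.
\end{proof}

\begin{prop}\label{transitive}
The natural map $G\to G_\IC/B$ is a diffeomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{ideals} each $\fb+\fs^i_\IC$ is a subalgebra. Put
\[Y_i=G_\IC/\exp(\fb+\fs^i_\IC)\]
and let $F_i\colon\tilde X_0\to Y_i$ be the map induced by $F$. We show by
descending induction that $G/N_i\to Y_i$ is bijective. Being $G$-equivariant,
it has constant rank and is then a diffeomorphism. For $i=r$ both sides are
points, and $i=0$ is the assertion.

Assume that $Y_{i+1}=G/N$, where $N=N_{i+1}$. The fibre $E$ of
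$Y_i\to Y_{i+1}$ over the base point is the quotient of $\exp\fs^{i+1}_\IC$ by
a connected complex subgroup containing $\exp\fs^i_\IC$. As $\fs^{i+1}/\fs^i$
is abelian, $E$ is a complex vector space. The group $N$ acts on it by
translations, through a real linear map
\[\lambda\colon N/N_i\to E\]
whose image spans $E$ over $\IC$. We have $Y_i=G\times_NE$, so we must show
that $\lambda$ is bijective. By \eqref{dim},
\[
\dim_\IC E=\dim_\IC Y_i-\dim_\IC Y_{i+1}\ge(n-n_i)-(n-n_{i+1})
=\tfrac12\dim_\IR N/N_i .
\]
It therefore suffices to show that $\lambda$ is surjective.

Suppose it is not. Then some complex linear form $\ell\ne0$ on $E$ is real on
the image of $\lambda$. Since this image spans $E$, the composition
$\ell\circ\lambda$ defines a surjective homomorphism $\chi\colon N\to\IR$.
Consider the analytic subset $Z=F_i^{-1}(E)$ of $\tilde X_0$ and the
holomorphic function
\[
h=\ell\circ F_i\colon Z\to\IC,\qquad
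h(\gamma x)=h(x)+\chi(\gamma)\quad(\gamma\in\Gamma\cap N).
\]
We derive two incompatible statements about its image.

\emph{The set $h(Z)$ is countable.} The subset $\Gamma N/N$ of $G/N$ is closed
and discrete. Its preimage under $F_{i+1}$ is therefore closed, and is the
topological disjoint union of the sets $\gamma Z$ with
$\gamma\in\Gamma/(\Gamma\cap N)$. Hence $(\Gamma\cap N)\backslash Z$ embeds as
a closed subset of $X_0$ and is compact. The function $\im h$ descends to this
quotient. Every connected component of $Z$ covers a connected component of the
quotient, so $|e^{-\sqrt{-1}\,h}|=e^{\im h}$ attains a maximum on it. By the
maximum principle for analytic sets, $h$ is constant on each of the countably
many components of $Z$.

\emph{We have $\re h(Z)=\IR$.} The group $K=\ker\chi$ is closed and connected,
and $\chi$ identifies $N/K$ with $\IR$. The map $\re\ell\colon E\to\IR=N/K$ is
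$N$-equivariant, so it induces a $G$-equivariant map of bundles over $G/N$,
\[q\colon Y_i=G\times_NE\longrightarrow G\times_N(N/K)=G/K .\]
By Lemma \ref{onto}, $q\circ F_i$ is surjective. The preimage of $N/K$ under
this map is $Z$, and on $Z$ the map equals $\re h$.

This contradiction completes the induction.
\end{proof}

\subsubsection*{Step 3: the map is an isomorphism}

\begin{proof}[Proof of Theorem \ref{closed}]
By Proposition \ref{transitive}, the complex structure of $G_\IC/B$ pulls back
to a left-invariant complex structure $J$ on $G$. The map
$F\colon\tilde X_0\to(G,J)$ of Proposition \ref{map} descends to a holomorphic
map $f\colon X_0\to M_J$, which is surjective by Lemma \ref{onto}.

Each $X_\nu$ carries a holomorphic $n$-form without zeros. Lemma \ref{montel},
applied to the relative canonical bundle, yields a limit form $\Omega_0\ne0$
on $X_0$. The zero set of $\Omega_0$ is closed, and it is open by Hurwitz's
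theorem, so it is empty.

Let $\Omega$ be a holomorphic $n$-form without zeros on $M_J$. The holomorphic
function $f^*\Omega/\Omega_0$ on $X_0$ is constant. The constant is non-zero
by Sard's theorem, because $f$ is surjective. So $f$ is a local biholomorphism
between compact manifolds, hence a covering. Its lift $F$ is a covering of the
simply connected space $G$ and thus bijective. As $F$ is equivariant, $f$ is a
biholomorphism.
\end{proof}

\section{Applications}\label{appl}

To apply Theorem \ref{main} one only has to exhibit a series. Let $\kz^j\fg$
and $\kc^j\fg$ denote the ascending and descending central series, and put
\[\fz=\kz^1\fg,\qquad\fc=\kc^1\fg=[\fg,\fg],\qquad\fd=\fc\cap\fz .\]
All these ideals are rational for every rational structure. The next
proposition, including the observations (A) and (B) in its proof, is due to
Rollenske \cite[Section 3]{Rol09}. We give a condensed proof.

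\begin{prop}\label{algebras}
The Lie algebra $\fg$ has a stable principal torus bundle series in each of
the following cases.
\begin{enumerate}
\item $\dim\fc\le3$ and $\fg$ is $(\dim\fc+1)$-step nilpotent.
\item $\fc=\fz$, and $[W,\fg]=\fc$ for every even-dimensional subspace
$W\supsetneq\fz$.
\item $\dim\fc\in\{2,3\}$, $\fg$ is $(\dim\fc)$-step nilpotent, $\dim\fd=2$,
and $\dim\fz$ is odd or equal to $2$.
\end{enumerate}
If the condition on $\dim\fz$ is dropped from \textup{(iii)}, each complex
structure still has a $\Gamma$-rational principal torus bundle series.
\end{prop}

\begin{proof}
A complex structure $J$ satisfies the Nijenhuis identity
\begin{equation}\label{nij}
[Jx,Jy]-[x,y]=J\bigl([Jx,y]+[x,Jy]\bigr).
\end{equation}
It has two consequences.
\begin{itemize}
\item[(A)] If $\fc\cap J\fc=0$, both sides vanish. Then $[Jx,\fg]=[x,\fg]$ for
all $x$, so the ascending central series is $J$-invariant.
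\item[(B)] If $x\in\fz$, then $[Jx,\fg]$ is $J$-invariant.
\end{itemize}

(i) By (A) it suffices to show that $\fc\cap J\fc=0$, which is clear if
$\dim\fc\le1$. Otherwise the descending central series has a $2$-dimensional
term $D$, and $[D,\fg]$ is spanned by a central element $z\neq0$. If $D$ were
$J$-invariant, then $[Jz,\fg]=[D,\fg]$ would be a line, contrary to (B). So
$D\cap JD=0$, which settles the case $\dim\fc=2$.

Let $\dim\fc=3$, so that $D=\kc^2\fg$. If $\fc\cap J\fc\ne0$, this plane
contains some $x\in D\setminus\{0\}$, and $\fc=D\oplus\IR Jx$. For this $x$
both sides of \eqref{nij} lie in $D\cap JD=0$. Hence
$[Jx,\fg]=[x,\fg]\subset\kc^3\fg$, and so $\kc^2\fg=\kc^3\fg$, which is absurd.

(ii) If $J\fz\ne\fz$, then $\fz=\fc=[\fz+J\fz,\fg]$ is $J$-invariant by (B), a
contradiction. So $0\subset\fz\subset\fg$ is the required series.

(iii) We first show that one of $\fz$ and $\fd$ is $J$-invariant. If $\fz$ is
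not, then by (B) there is a $J$-invariant plane in $\fc$, and it contains some
$x\in\fd\setminus\{0\}$. If $Jx$ is central, this plane is $\fd$. If not,
$[Jx,\fg]$ is a non-zero $J$-invariant subspace of $\kc^2\fg\subset\fd$, and
so it equals $\fd$.

Let $\fa\in\{\fz,\fd\}$ be $J$-invariant. The commutator of $\fg/\fa$ has
dimension at most one, so by (A) its centre $\kz^2\fg/\fa$ is $J$-invariant.
Thus $0\subset\fa\subset\kz^2\fg\subset\fg$ is a principal torus bundle
series. If $\dim\fz$ is odd or equal to $2$, we can take $\fa=\fd$ for
every $J$.
\end{proof}

A principal series makes each map $M_i\to M_{i+1}$ a principal holomorphic
torus bundle. Theorem \ref{main} and Proposition \ref{open} therefore give the
following.

\begin{cor}
In the three cases of Proposition \ref{algebras}, every deformation in the
large of $M_J$ is of type $(\fg,\Gamma)$ and is an iterated principal
holomorphic torus bundle, with fibre dimensions determined by $\fg$. Without
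the condition on $\dim\fz$ in \textup{(iii)}, $M_J$ and its small deformations
are iterated principal holomorphic torus bundles of type $(\fg,\Gamma)$.
\end{cor}

This contains Theorems 4.1 and 4.3(i) of \cite{Rol09}. It also covers
deformations in the large for the $4$-step algebras with $\dim\fc=3$, for
which only small deformations are treated there. Theorem \ref{main} applies
directly to the algebras of \cite[Theorem 4.3(ii)]{Rol09}, which have a stable
series by assumption. It applies as well to the six-dimensional algebras other
than $\mathfrak h_7$, for which stable series are exhibited in
\cite[Section 4.2]{Rol09}.

\end{document}
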